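\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
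\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Block collections and Mumford's regularity theorem]
{Block collections, tilting bundles and Mumford's regularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and Mir\'o-Roig defined the regularity of a coherent sheaf with
respect to an $n$-block collection and, on a product of two projective
spaces, they identified one of its levels with Hoffman-Wang
regularity. We extend their theorem to every $n$-dimensional smooth
projective variety with a full $n$-block collection of sheaves and to
every level: a sheaf $F$ is $m$-regular if and only if
$\Ext^q(\cE_{q-m},F)=0$ for $1\le q\le n$, where $\{\cE_j\}$ is the
helix of blocks, and none of these conditions is redundant. We then
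remove the restriction on the number of blocks for all geometric
helices. Finally, we prove a converse. The sequences of vector bundles
for which Mumford's regularity theorem holds are exactly those given
by chains of mutations of tilting bundles. Any such sequence uses at
least $\rk K_0(X)$ bundles in $n+1$ consecutive steps, and equality
holds throughout precisely for the helices of $n$-block collections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A coherent sheaf $F$ on $\PP^n$ is $m$-regular if $H^q(F(m-q))=0$ for
$q>0$. Mumford's theorem (\cite{M}; Lecture 14) says that these $n$
conditions make $F$ $(m+1)$-regular and $F(m)$ globally generated.
In \cite{CM}, L.~Costa and R.M.~Mir\'o-Roig carried the theory to any
$n$-dimensional smooth projective variety $X$ with a full $n$-block
collection $\cB$. Their definition has a different shape from
Mumford's: it asks for the vanishing of all higher $\Ext$ groups from
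a dual collection, which must first be computed by mutations. Their
main comparison result (\cite{CM}; Theorem 5.5) recovers Mumford's
shape on $\PP^{n_1}\times\PP^{n_2}$, where $(-n_1-n_2)$-regularity with
respect to the standard collection turns out to be $(0,0)$-regularity
in the sense of Hoffman and Wang \cite{HW}. Products of any number of
projective spaces have since been treated by means of linear and
quasilinear resolutions in \cite{BES} and \cite{BCS}, and definitions
in the style of Mumford have been found case by case for some other
varieties (\cite{AM}, \cite{BM1}, \cite{BM2}).

\vskip 2mm
Our first aim is to prove the comparison wherever $\cB$-regularity is
defined. If $\{\cE_j\}_{j\in\ZZ}$ is the helix of blocks of $\cB$, we
show in Theorem \ref{main1} that, for every $m$,
\[
F \text{ is $m$-regular with respect to }\cB
\iff \Ext^q(\cE_{q-m},F)=0 \text{ for } 1\le q\le n,
\]
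and that no condition on the right can be left out. This is a special
case of Theorem \ref{helixthm}, which holds for any geometric helix,
whatever its number of blocks.

\vskip 2mm
Our second aim is to find the exact range of such a statement. Any
sequence of vector bundles $\{T_j\}$ defines a regularity by the
conditions $\Ext^q(T_{q-m},F)=0$, and one may ask when Mumford's theorem
is true for it, with $T_j$ itself $(-j)$-regular. Theorem
\ref{main2} answers this with no hypothesis of exceptionality or
periodicity: it happens if and only if the $T_j$ are the bundles
through which a chain of tilting bundles is mutated, and then the
comparison theorem holds as well. By Theorem \ref{main3}, the helices of
$n$-block collections are exactly the sequences which use the least
possible number of indecomposable bundles. So the regularity of Costa
and Mir\'o-Roig is characterized by its formal properties.

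\vskip 2mm
The paper is organized as follows. Section 2 contains what we need
about tilting sheaves. In section 3 we prove the comparison theorem
for helices, and in section 4 the classification and the converse;
both sections end with a discussion of related work. In section 5 we
specialize to multiprojective spaces, where the regularities of
Hoffman-Wang and of Maclagan-Smith appear as two consecutive levels of
one helix. We also construct theories with finite regularity on
projective bundles, with no positivity of the anticanonical bundle.
Section 6 states what remains open.

\vskip 3mm\noindent\underline{Notation}
We work over $\CC$. The variety $X$ is smooth, connected and projective
of dimension $n\ge1$, with canonical bundle $\omega$ and bounded derived
category $\cD$. Sheaves are coherent, and $\Ext^q$ between sheaves
vanishes for $q>n$. An object generates $\cD$ if it lies in no proper
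thick subcategory. We write $\add T$ for the class of direct summands
of finite sums of copies of $T$. A finite set of sheaves placed inside
$\add$ or $\Ext$ stands for the direct sum of its members.

\section{Basic facts on tilting sheaves}

Here we fix terminology and record some standard consequences of the
existence of a tilting sheaf.

\begin{definition}
A sheaf $P$ is {\bf tilting} if it generates $\cD$ and
$\Ext^{>0}(P,P)=0$. A complex with terms in $\add P$ is {\bf minimal} if
no component of its differential between indecomposable summands is an
isomorphism.
\end{definition}

The sum of a full strongly exceptional collection of sheaves is
tilting. If $P$ is tilting, then $A=\End(P)$ has finite global dimension
and $\RHom(P,-)$ is an equivalence of $\cD$ with the bounded derived
category of finite dimensional $A$-modules (\cite{Bo}; \cite{HV},
Theorem 7.6). The modules correspond to the abelian category
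\[
\cA_P=\{M\in\cD \mid \Ext^q(P,M)=0 \text{ for } q\ne0\}.
\]
Its projective objects form $\add P$ and, by Serre duality, its
injective objects form $\add P\otimes\omega[n]$. This gives the following
facts.

\begin{itemize}
\item[(T1)] $P$ has exactly $\rk K_0(X)$ non-isomorphic indecomposable
summands.
\item[(T2)] Every object of $\cD$ is isomorphic to a bounded minimal
complex $L_\bullet$ in $\add P$. For a sheaf $F\in\cA_P$ this complex is
a resolution of $F$ by sheaves, and it is the minimal projective
resolution of $F$ in $\cA_P$.
\item[(T3)] The cohomology sheaves of an object of $\cA_P$ lie in
degrees $[-n,0]$, as one sees from a projective and an injective
resolution.
\item[(T4)] The simple objects $\Sigma_P(G)$ of $\cA_P$ are indexed by
the indecomposable summands $G$ of $P$, and together they generate
$\cD$. The object $\Sigma_P(G)$ is determined by
$\RHom(G,\Sigma_P(G))=\CC$ and $\RHom(G',\Sigma_P(G))=0$ for the
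indecomposable summands $G'\not\cong G$.
\end{itemize}

\begin{lemma}\label{minimal}
Let $P$ be a tilting sheaf, let $F\in\cA_P$ be a sheaf with minimal
resolution $L_\bullet$, and put $L_{-1}=F$. Let $G$ be one of the summands
in a decomposition of $L_p$, $p\ge0$, into indecomposables. Then:

(a) The map $G\to L_{p-1}$ is non-zero.

(b) If the map $L_{p+1}\to G$ is zero, then $\Ext^p(F,G)\neq0$. In
particular, $L_p=0$ for $p>n$.
\end{lemma}

\begin{proof}
(a) Otherwise the inclusion $G\to L_p$ would factor through $L_{p+1}$,
against minimality.

(b) The complex $\Hom(L_\bullet,G)$ computes $\Ext^\bullet(F,G)$. The
projection $L_p\to G$ is a cocycle, and by minimality it is not a
coboundary.
\end{proof}

\section{Regularity with respect to geometric helices}

In this section we prove the comparison theorem, first for arbitrary
geometric helices and then for $n$-block collections. The members of
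the helix need not be locally free.

\begin{definition}
(i) As in \cite{BS}, a {\bf geometric helix} is a sequence of sheaves
$\cH=\{E_i\}_{i\in\ZZ}$ such that any $N=\rk K_0(X)$ consecutive terms
form a full exceptional collection, $E_{i+N}=E_i\otimes\omega^{-1}$, and
$\Ext^{>0}(E_i,E_j)=0$ for $i\le j$. We write $E^+=E\otimes\omega^{-1}$.

(ii) A {\bf level function} is a map $a:\cH\to\ZZ$ such that $a(E)<a(E')$
whenever $E\ne E'$ and $\Hom(E,E')\ne0$. Given $a$, we put
\begin{gather*}
b(E)=a(E^+)-n-1,\qquad \cT_j=\{E\in\cH\mid a(E)\le j\le b(E)\},\\
\cS_k=\{E\in\cH\mid a(E)\le k\le b(E)+n\}.
\end{gather*}
\end{definition}

For $j>i$ and $q<n$ the group $\Ext^q(E_j,E_i)$ is zero. This holds by
exceptionality if $j<i+N$, and otherwise the group is dual to
$\Ext^{n-q}(E_{i+N},E_j)=0$. Hence, for all $E,E'\in\cH$,
\begin{equation}\label{rigid}
\Ext^q(E,E')=0 \text{ for } 0<q<n,\qquad
\Ext^n(E,E')\cong\Hom(E'^+,E)^*.
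\end{equation}
It also follows that $a(E_i)=i$ is always a level function. Note that if
$a$ is a level function, so is $b$.

\begin{lemma}\label{koszul}
Let $\cH$ be a geometric helix with a level function $a$.

(a) For each $E\in\cH$ there is an exact sequence
\[
0\to E\to C^1\to\cdots\to C^n\to C^{n+1}=E^+\to0
\]
in which $C^i$ is a sum of sheaves $E'\in\cH$ satisfying
\[
a(E)+i\le a(E')\le b(E)+i\le b(E').
\]
In particular, $a(E)\le b(E)$.

(b) Each $\cS_k$, ordered by increasing $a$, is a full strongly
exceptional collection.
\end{lemma}

\begin{proof}
(a) We may assume $E=E_0$. Let $L_\bullet$ be the minimal resolution of
$E_N=E^+$ with respect to $P=E_0\oplus\cdots\oplus E_{N-1}$. We have
$\RHom(E_N,E_i)=0$ for $0<i<N$ and $\RHom(E_N,E_0)=\CC[-n]$. By Lemma
\ref{minimal} (b), the differential $L_{p+1}\to L_p$ has a non-zero
component in each summand $G$, unless $p=n$ and $G=E_0$. So the last
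term is $L_n$, and it is a sum of copies of $E_0$. There is only one
copy, because $\Hom(L_\bullet,E_0)$ has zero differential.

Set $C^i=L_{n-i}$. By the above and Lemma \ref{minimal} (a), each summand
$E'$ of $C^i$ is the term $G^i$ of a chain
$E=G^0\to G^1\to\cdots\to G^{n+1}=E^+$ of non-zero non-isomorphisms
between members of $\cH$. Both $a$ and $b$ increase strictly along the
chain, which gives the inequalities.

(b) The set $\cS_k$ is defined by $a(E)\le k<a(E^+)$, and $a(E)<a(E^+)$
by (a). So it contains one member of each orbit of $E\mapsto E^+$. For
$E,E'\in\cS_k$ we have $a(E'^+)>a(E)$, whence $\Ext^{>0}(E,E')=0$ by
(\ref{rigid}). Thus $\cS_k$ is strongly exceptional.

One passes from $\cS_k$ to $\cS_{k+1}$ by replacing each $E$ with
$b(E)=k-n$ by $E^+$. For such an $E$, the summands of $C^1,\dots,C^n$ lie
in $\cS_k\cap\cS_{k+1}$. So all the $\cS_k$ generate the same
triangulated subcategory. It contains $\cH$, and therefore it is $\cD$.
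\end{proof}

For $E\in\cS_k$, let $E^\vee$ be the object with $\RHom(E^\vee,E)=\CC$ and
$\RHom(E^\vee,E')=0$ for the other $E'\in\cS_k$. It exists and is unique
by (T4) and Serre duality. We normalize this dual collection by
\[
R_kE:=E^\vee[\max\{0,k-b(E)\}].
\]

\begin{theorem}\label{helixthm}
Let $\cH$ be a geometric helix on $X$ with a level function $a$. For any
sheaf $F$ and any $k\in\ZZ$, the following are equivalent:
\begin{enumerate}
\item $\Ext^q(R_kE,F)=0$ for all $q>0$ and all $E\in\cS_k$;
\item $\Ext^q(\cT_{k+q},F)=0$ for $1\le q\le n$;
\item $\Ext^q(E,F)=0$ for all $q>0$ and all $E\in\cH$ with $a(E)\le k+q$;
\item there is an exact sequence $0\to L_n\to\cdots\to L_0\to F\to0$ with
$L_p\in\add\cT_{k-p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(3)$. If (3) fails, take a counterexample $(q,E)$ with $q$
maximal and then with $a(E)$ maximal. By (2) we have
$E\notin\cT_{k+q}$, so $b(E)\le k+q-1$. The sequence of Lemma
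\ref{koszul} (a) gives an $i\ge1$ and a summand $E'$ of $C^i$ with
$\Ext^{q+i-1}(E',F)\ne0$. Since $a(E)<a(E')\le k+q+i-1$, this contradicts
the choice of $(q,E)$.

\vskip 1mm
$(3)\Rightarrow(4)$. We have $\Ext^{>0}(\cS_k,F)=0$, so $F$ has a minimal
resolution $L_\bullet$ in $\add\cS_k$. By Lemma \ref{minimal}, its length
is at most $n$ and $a(E)\le k-p$ for every summand $E$ of $L_p$. It
remains to see that $b(E)\ge k-p$.

Suppose that $b(E)<k-p$ for a summand $E$ of $L_p$, with $p$ maximal.
Since $E\in\cS_k$, we have $p<n$. A summand $E'$ of $L_{p+1}$ with a
non-zero component to $E$ would satisfy $b(E')<k-p-1$, so there is none.
By Lemma \ref{minimal} (b), $\Ext^p(F,E)\ne0$, and by Serre duality
$\Ext^{n-p}(E^+,F)\ne0$. This contradicts (3), because
$a(E^+)=b(E)+n+1\le k+n-p$.

\vskip 1mm
$(4)\Rightarrow(1)$. If $F$ is isomorphic to a bounded complex $L_\bullet$
in $\add\cS_k$, then
\begin{equation}\label{mult}
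\Hom(E^\vee[p],F)\cong H_p\big(\Hom(E^\vee,L_\bullet)\big).
\end{equation}
This applies to the resolution in (4), since $\cT_{k-p}\subset\cS_k$ for
$0\le p\le n$. There $E$ occurs in $L_p$ only if
$p\ge\max\{0,k-b(E)\}$, and (1) follows.

\vskip 1mm
$(1)\Rightarrow(2)$. Represent $F$ by a minimal complex $L_\bullet$ in
$\add\cS_k$. The complex on the right of (\ref{mult}) then has zero
differential. So (1) says that each summand $E'$ of $L_p$ has $p\ge0$
and $b(E')\ge k-p$. Suppose that $\Ext^q(E,F)\ne0$ with $q\ge1$ and
$E\in\cT_{k+q}$. Then $\Ext^{q+p}(E,E')\ne0$ for some such $p$ and $E'$.
By (\ref{rigid}), $q+p=n$ and $\Hom(E'^+,E)\ne0$. We reach the
contradiction
\[
k+q\ge a(E)\ge a(E'^+)=b(E')+n+1\ge k+q+1. \qedhere
\]
\end{proof}

We turn to the setting of \cite{CM}. A {\bf block} is a non-empty set of
exceptional objects with no $\Ext$ groups, in any degree, between
distinct members. A {\bf full $n$-block collection} is a full
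exceptional collection $\cB=(\cE_0,\dots,\cE_n)$ divided into $n+1$
blocks. When it consists of sheaves, its {\bf helix of blocks} is given
by $\cE_{j+n+1}=\cE_j\otimes\omega^{-1}$, and any $n+1$ consecutive blocks
form a full $n$-block collection (\cite{CM}; Corollary 4.4).

\begin{definition}[\cite{CM}; Definition 4.5]\label{CMdef}
A sheaf $F$ is {\bf $m$-regular with respect to $\cB$} if
$\Ext^{>0}(R^{(p)}E,F)=0$ for $0\le p\le n$ and all $E\in\cE_{-m-p}$. Here
$R^{(p)}E$ is the right mutation of $E$ through the next $p$ blocks.
\end{definition}

By \cite{CM}; Remark 3.6, the object $R^{(p)}E$ is characterized by
$\RHom(R^{(p)}E,E)=\CC[-p]$ and $\RHom(R^{(p)}E,E')=0$ for the other
members $E'$ of $\cE_{-m-n},\dots,\cE_{-m}$.

\begin{theorem}\label{main1}
Let $\cB$ be a full $n$-block collection of sheaves on $X$, with helix of
blocks $\{\cE_j\}$, and let $m\in\ZZ$. A sheaf $F$ is $m$-regular with
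respect to $\cB$ if and only if
\begin{equation}\label{stair}
\Ext^q(E,F)=0\quad\text{for } 1\le q\le n \text{ and } E\in\cE_{q-m}.
\end{equation}
For each pair $(q,E)$ in (\ref{stair}), there is a sheaf which violates
that condition and satisfies all the others.
\end{theorem}

\begin{proof}
By \cite{CM}; Propositions 4.9 and 4.14, the members of $\cE_j$ are
$(-i)$-regular for every $i\le j$. In particular
$\Ext^{>0}(\cE_i,\cE_j)=0$ for $i\le j$, so the helix is geometric. The
function equal to $j$ on $\cE_j$ is a level function, and for it $b=a$
and $\cT_j=\cE_j$. Put $k=-m$. Then $R_kE=R^{(p)}E$ for $E\in\cE_{k-p}$,
and the first assertion is the equivalence of (1) and (2) in Theorem
\ref{helixthm}.

Fix $(q,E)$. Lemma \ref{koszul} (a), applied to $E\otimes\omega$, gives a
resolution $0\to L_n\to\cdots\to L_0\to E\to0$ with
$L_p\in\add\cE_{k+q-1-p}$. Let $G$ be the image of $L_q\to L_{q-1}$, and
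let $E'\in\cE_{k+q'}$ with $1\le q'\le n$. If $q'<q$, then
$\Ext^{q'+p-q}(E',L_p)=0$ for $q\le p\le n$ by (\ref{rigid}), so
$\Ext^{q'}(E',G)=0$. If $q'\ge q$, then $\RHom(E',L_p)=0$ for $0\le p<q$ by
exceptionality. Hence $\Ext^{q'}(E',G)\cong\Ext^{q'-q}(E',E)$, which is
non-zero exactly when $(q',E')=(q,E)$.
\end{proof}

\begin{example}
Theorem \ref{main1} covers Grassmannians, quadrics and multiprojective
spaces (\cite{CM}; Example 3.2). The blow-ups of $\PP^2$ in one or two
points have no full collection of sheaves with three blocks \cite{KN}.
However, every del Pezzo surface has a geometric helix \cite{BS}, and
Theorem \ref{helixthm} applies with $a(E_i)=i$ and
$\cT_j=\{E_{j-N+3},\dots,E_j\}$.
\end{example}

\noindent{\bf Related work.}
The sequences of Lemma \ref{koszul} (a) are the Koszul complexes of
Bondal and Polishchuk \cite{BP} when $N=n+1$, and in general they are
the $n$-almost split sequences of higher Auslander-Reiten theory
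\cite{HIO}. Level functions are a variant of the levellings of
\cite{BS}. The equivalence of (3) and (4) is a sheaf counterpart of the
theorem of Eisenbud and Goto \cite{EG} and of its noncommutative versions
(\cite{J}, \cite{Y}). The difference $b-a$ plays the role of the constant
in Symonds' theorem for weighted polynomial rings \cite{S}.

\section{Mumford sequences and mutations}

We now forget helices and keep only the formal properties of
regularity. We determine all sequences of vector bundles which have
them, and then we single out the $n$-block collections.

\begin{definition}\label{mumford}
For $j\in\ZZ$, let $\cT_j$ be a finite set of pairwise non-isomorphic
indecomposable vector bundles, with direct sum $T_j$. Put
\[
\cR_k=\{F \text{ a sheaf}\mid \Ext^q(T_{k+q},F)=0\text{ for all }q>0\},
\]
and call the members of $\cR_{-m}$ {\bf $m$-regular}. We say that
$\cT=\{\cT_j\}$ is a {\bf Mumford sequence} if, for all $k$,
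\begin{itemize}
\item[(M1)] $T_k\in\cR_k$;
\item[(M2)] $\cR_k\subset\cR_{k-1}$;
\item[(M3)] the map $\Hom(T_k,F)\otimes T_k\to F$ is surjective for all
$F\in\cR_k$.
\end{itemize}
\end{definition}

The model is $T_j=\cO_{\PP^n}(j)$. By Theorem \ref{helixthm}, each geometric
helix of vector bundles with a level function gives a Mumford sequence.

\begin{definition}\label{mutation}
Let $P$ and $P'$ be tilting bundles and let $T$ be a vector bundle. We say
that $P'$ is the {\bf mutation of $P$ through $T$} if there is an exact
sequence $0\to G\to C\to G'\to0$ with
\[
C\in\add T,\qquad \add P=\add(G\oplus T),\qquad \add P'=\add(G'\oplus T).
\]
\end{definition}

\begin{theorem}\label{main2}
A sequence $\cT$ is a Mumford sequence if and only if there are tilting
bundles $P_k$, $k\in\ZZ$, such that $P_k$ is the mutation of $P_{k-1}$
through $T_k$. In this case the following are equivalent for a sheaf
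$F$:
\begin{enumerate}
\item $\Ext^{>0}(P_k,F)=0$;
\item $F\in\cR_k$;
\item $F$ has a possibly infinite resolution
$\cdots\to L_1\to L_0\to F\to0$ with $L_p\in\add T_{k-p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that the $P_k$ are given. The exact sequence relating
$P_{j-1}$ and $P_j$ yields the implications
\begin{align}
\Ext^q(T_j,F)=\Ext^{q+1}(P_j,F)=0&\ \Longrightarrow\ \Ext^q(P_{j-1},F)=0,
\label{down}\\
\Ext^q(P_{j-1},F)=\Ext^{q+1}(P_{j-1},F)=0&\ \Longrightarrow\
\Ext^{q+1}(P_j,F)=0.\label{up}
\end{align}
Let $F\in\cR_k$. Then $\Ext^q(P_j,F)=0$ for all $q>0$ and $j<k+q$. This
follows from (\ref{down}) by descending induction on $q$ and, for fixed
$q$, on $j$, since $T_j\in\add P_j$. In particular, $F\in\cR_{k-1}$ and $F$
satisfies (1). Conversely, (1) and (\ref{up}) give $\Ext^q(P_{k+i},F)=0$
for $q>i\ge0$. As $T_{k+q}\in\add P_{k+q-1}$, we get $F\in\cR_k$. This
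proves (M2) and the equivalence of (1) and (2), hence also (M1). Finally,
any $F\in\cR_k$ is a quotient of a sum of copies of $P_k$ by (T2), and
$P_k$ is a quotient of a sum of copies of $T_k$. So (M3) holds.

\vskip 2mm
Assume now that $\cT$ is a Mumford sequence. By (M2),
\begin{equation}\label{region}
\Ext^q(T_j,F)=0\quad\text{for } F\in\cR_k,\ q>0,\ j\le k+q.
\end{equation}
For $F\in\cR_k$, let $K(F)$ be the kernel of the surjection in (M3). Then
$K(F)\in\cR_{k-1}$. Indeed, $\Ext^q(T_{k-1+q},T_k)=0$ for $q>0$; every map
$T_k\to F$ lifts to $\Hom(T_k,F)\otimes T_k$; and
$\Ext^{q-1}(T_{k-1+q},F)=0$ for $q\ge2$. Iterating, we see that (2) implies
(3). The reverse implication holds because
$\Ext^{q+p}(T_{k+q},T_{k-p})=0$ for $q>0$ and $p\ge0$, by (M1).

It remains to construct the $P_k$. Call a vector bundle $G$
\emph{$k$-projective} if $G\in\cR_k$ and $\Ext^{>0}(G,F)=0$ for all
$F\in\cR_k$. By (\ref{region}), $T_k$ and $T_{k+1}$ are $k$-projective.

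\vskip 2mm\noindent{\bf Claim:} If $G$ is $(k-1)$-projective, the canonical
map $G\to C=\Hom(G,T_k)^*\otimes T_k$ is injective and its cokernel
$\Phi G$ is a $k$-projective vector bundle.

\vskip 1mm\noindent{\bf Proof of the Claim:} Let $F\in\cR_k$. Since
$\Ext^1(G,K(F))=0$, every map $G\to F$ factors through a sum of copies of
$T_k$, and hence through $C$. So $\Hom(C,F)\to\Hom(G,F)$ is surjective.
The skyscraper sheaves $\cO_x$ belong to $\cR_k$, because the $T_j$ are
locally free. Taking $F=\cO_x$ we see that $G\to C$ is injective on every
fibre, so $\Phi G$ is a vector bundle. For arbitrary $F\in\cR_k$, the
surjectivity and $\Ext^{>0}(C\oplus G,F)=0$ give $\Ext^{>0}(\Phi G,F)=0$.
Lastly, $\Phi G\in\cR_k$ because
$\Ext^q(T_{k+q},C)=\Ext^{q+1}(T_{k+q},G)=0$ for $q>0$. This proves the Claim.

\vskip 2mm
Applying the Claim $p$ times to the $(k-p)$-projective bundle $T_{k-p}$, we
obtain a $k$-projective bundle $\Phi^pT_{k-p}$. Put
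\[
P_k=T_k\oplus\Phi T_{k-1}\oplus\cdots\oplus\Phi^nT_{k-n}.
\]
Then $\Ext^{>0}(P_k,P_k)=0$. By induction on $p$, the thick subcategory
generated by $P_k$ contains $T_{k-p}$ for $0\le p\le n$. We check that
\begin{equation}\label{generate}
T_{k-n}\oplus\cdots\oplus T_k\quad\text{generates }\cD.
\end{equation}
For $F\in\cR_k$, take a resolution as in (3). The complex
$L_n\to\cdots\to L_0$ has cohomology $F$ in degree $0$, a sheaf $K$ in
degree $-n$, and nothing else. As $\Ext^{n+1}(F,K)=0$, the sheaf $F$ is a
direct summand of this complex. By Serre vanishing, $\cR_k$ contains all
high powers of an ample line bundle, and these generate $\cD$. This proves
(\ref{generate}), so $P_k$ is tilting.

If $G$ is $k$-projective, then $P_k\oplus G$ is tilting too, and
$G\in\add P_k$ by (T1). In particular $T_k\in\add P_{k-1}$. The bundle
$\Phi P_{k-1}\oplus T_k$ is $k$-projective and generates $\cD$, so by (T1)
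it has the same indecomposable summands as $P_k$. The sequence
$0\to P_{k-1}\to C\to\Phi P_{k-1}\to0$ now shows that $P_k$ is the mutation
of $P_{k-1}$ through $T_k$.
\end{proof}

\begin{example}\label{exotic}
(1) If $P$ is a tilting bundle, its set of indecomposable summands gives
a constant Mumford sequence. Hence $X$ has a Mumford sequence if and only
if it has a tilting bundle.

(2) On $\PP^1\times\PP^1$ the sets $\cT_j=\{\cO(j,0),\cO(j,1)\}$ form a
Mumford sequence, with $P_k=T_k\oplus T_{k+1}$ and exact sequences
$0\to T_{k-1}\to T_k^2\to T_{k+1}\to0$.
\end{example}

We come to the converse of Theorem \ref{main1}. Example \ref{exotic} shows
that the four conditions below are not automatic, even when the sets
$\cT_j$ are disjoint.

\begin{theorem}\label{main3}
Let $\cT$ be a Mumford sequence on $X$. Then, for all $k$,
\begin{equation}\label{bound}
\sharp\cT_{k-n}+\cdots+\sharp\cT_k\ \ge\ \rk K_0(X).
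\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item equality holds in (\ref{bound}) for all $k$;
\item for all $j$ and all $E,E'\in\cT_j$, the space $\Hom(E,E')$ is $\CC$ if
$E=E'$ and zero otherwise;
\item $\cT$ is the helix of blocks of a full $n$-block collection;
\item $\cT_{j+n+1}=\cT_j\otimes\omega^{-1}$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the $P_k$ of Theorem \ref{main2}, and write $\cA_k$ and $\Sigma_k$ for
$\cA_{P_k}$ and $\Sigma_{P_k}$. The sheaves in $\cA_k$ are the members of
$\cR_k$. We follow the simple objects of $\cA_k$ as $k$ varies.

Let $T_k^\perp=\{M\in\cD\mid\RHom(T_k,M)=0\}$, and let $0\to G\to C\to G'\to0$
be the sequence relating $P_{k-1}$ and $P_k$. For $M\in T_k^\perp$ we have
$\RHom(G',M[1])\cong\RHom(G,M)$. So $M\mapsto M[1]$ is an equivalence
\[
\cA_{k-1}\cap T_k^\perp\longrightarrow\cA_k\cap T_k^\perp .
\]
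Both sides are Serre subcategories, since $T_k$ is projective in
$\cA_{k-1}$ and in $\cA_k$. Therefore the shift matches the simple objects
of $\cA_{k-1}$ lying in $T_k^\perp$ with those of $\cA_k$ lying in
$T_k^\perp$.

For $E\in\cT_j$, let $s=s_j(E)$ be the least integer $s\ge0$ such that
$\Sigma_j(E)\notin T_{j+s+1}^\perp$. Then $\Sigma_j(E)[p]$ is simple in
$\cA_{j+p}$ for $0\le p\le s$. By (T3), such an $s$ exists and $s\le n$. By
(T4),
\begin{equation}\label{string}
\Sigma_j(E)[s]=\Sigma_{j+s}(E')\quad\text{for some }E'\in\cT_{j+s+1}.
\end{equation}
In the other direction, let $M$ be simple in $\cA_k$ and let $p\ge0$ be
least with $M\notin T_{k-p}^\perp$; again $p$ exists by (T3). Then
$M=\Sigma_{k-p}(E)[p]$ for a unique $E\in\cT_{k-p}$, and $p\le s_{k-p}(E)$,
with equality if $M\notin T_{k+1}^\perp$. Thus every $\Sigma_k(E')$ with
$E'\in\cT_{k+1}$ occurs on the right of (\ref{string}). Counting the simple
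objects of $\cA_k$, we obtain
\[
\rk K_0(X)=\sum_{p=0}^n\sharp\{E\in\cT_{k-p}\mid s_{k-p}(E)\ge p\}.
\]
This proves (\ref{bound}), and it shows that (1) holds if and only if
$s_j(E)=n$ for all $j$ and $E$.

\vskip 2mm
$(1)\Rightarrow(2)$. As $s=n$ always, (T3) shows that $\Sigma_j(E)$ is a
sheaf for every $E\in\cT_j$. By (\ref{string}), $\Sigma_k(E')$ is then a
sheaf placed in degree $-n$ for every $E'\in\cT_{k+1}$. Fix $E\in\cT_{k+1}$
and put $V=\Sigma_{k+1}(E)$. Since $\Ext^{n+1}$ vanishes on sheaves,
\begin{equation}\label{noext}
\Ext^1(V,\Sigma_k(E'))=0\quad\text{for all }E'\in\cT_{k+1}.
\end{equation}
Let $K$ be the kernel in $\cA_{k+1}$ of the projective cover $E\to V$. It has
no cohomology in positive degrees by (T3), and none in negative degrees by
the triangle $K\to E\to V$. So $K$ is a sheaf, and
$K\in\cR_{k+1}\subset\cR_k\subset\cA_k$.

Suppose $K\ne0$, and choose a simple quotient $f:K\to\Sigma_k(E')$ in
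$\cA_k$. If $E'\notin\cT_{k+1}$, then $\Sigma_k(E')[1]\in\cA_{k+1}$ and $f$ is a
non-zero extension of degree $-1$ between objects of $\cA_{k+1}$, which is
absurd. So $E'\in\cT_{k+1}$, and by (\ref{noext}) $f$ factors as
$K\to E\to\Sigma_k(E')$. It follows that $E'=E$ and that the second map is a
projective cover in $\cA_k$. Hence $K\to E$ is an epimorphism in $\cA_k$,
and it has a section. This forces $E\to V$ to be zero, a contradiction.
Therefore $E=\Sigma_{k+1}(E)$, and (2) follows from (T4).

\vskip 2mm
$(2)\Rightarrow(3)$. Let $E\in\cT_j$. An indecomposable summand $G$ of $P_j$
is a quotient of a sum of copies of $T_j$, so by (2) any non-zero map
$G\to E$ is a split epimorphism, hence an isomorphism. Likewise, an
indecomposable summand $G$ of $P_{j-1}$ embeds in a sum of copies of $T_j$,
so any non-zero map $E\to G$ is an isomorphism. By (T4) and Serre duality,
\[
\Sigma_j(E)=E,\qquad \Sigma_{j-1}(E)=E\otimes\omega[n].
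\]
Now (\ref{string}) reads $E[s]=E'\otimes\omega[n]$. So $s=n$ and
$\cT_{j+n+1}=\cT_j\otimes\omega^{-1}$. The equality $s=n$ gives
$\RHom(T_{j+p},E)=0$ for $1\le p\le n$. Each $\cT_j$ is non-empty by (M3)
applied to $\cO_x$, and it is a block by (2) and (\ref{region}). In view of
(\ref{generate}), $(\cT_0,\dots,\cT_n)$ is a full $n$-block collection with
helix $\cT$.

\vskip 2mm
$(3)\Rightarrow(4)$ is clear.

\vskip 2mm
$(4)\Rightarrow(1)$. Let $0<i-j\le n$. For $q\ge i-j$ we have
$\Ext^q(T_i,T_j)=0$ by (\ref{region}). For $0\le q<i-j$ this group is dual to
$\Ext^{n-q}(T_{j+n+1},T_i)$, which also vanishes by (\ref{region}). So the
sets $\cT_{k-n},\dots,\cT_k$ are disjoint and, by (\ref{region}) and
(\ref{generate}), their sum is tilting. We conclude by (T1).
\end{proof}

Problem 6.1 of \cite{CM} asks which varieties have a full $n$-block
collection. For collections of vector bundles, Theorems \ref{helixthm} and
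\ref{main3} give a criterion which does not mention the derived category.

\begin{corollary}\label{criterion}
The variety $X$ has a full $n$-block collection of vector bundles if and
only if there are vector bundles $T_j$ with
$T_{j+n+1}=T_j\otimes\omega^{-1}$ which satisfy {\rm(M1)}, {\rm(M2)} and
{\rm(M3)}. \qed
\end{corollary}

\noindent{\bf Related work.}
Definition \ref{mutation} is the mutation of Aihara and Iyama \cite{AI},
restricted to vector bundles, and its effect on simple objects is familiar
from \cite{BS} and \cite{KY}. The closest precedents of Theorem \ref{main3}
that we know are algebraic. Polynomial rings \cite{R} and Koszul
Artin-Schelter regular algebras (\cite{DW}, see also \cite{KWZ}) are
recognized, among suitable noetherian connected graded algebras, by the
agreement of two notions of regularity. Theorems \ref{main2} and
\ref{main3} assume neither periodicity nor any condition on $\End(T_j)$, and
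their proofs do not use those results.

\section{Multiprojective spaces and projective bundles}

We first spell out Theorem \ref{main1} on
$X=\PP^{n_1}\times\cdots\times\PP^{n_r}$. Put $\mathbf n=(n_1,\dots,n_r)$,
$\one=(1,\dots,1)$, $|c|=\sum c_i$ for $c\in\NN^r$, and $d=|\mathbf n|$. The
standard collection $\cB$ has the blocks
\[
\cE_j=\{\cO(c-\mathbf n)\mid 0\le c\le\mathbf n,\ |c|=j\},\qquad 0\le j\le d.
\]
A sheaf $F$ is {\bf regular in the sense of Hoffman and Wang} \cite{HW} if
$H^{|c|+1}(F(-\one-c))=0$ for all $c\in\NN^r$. It is {\bf regular in the
sense of Maclagan and Smith} \cite{MS} if $H^{|c|}(F(e-c))=0$ for all
$c,e\in\NN^r$ with $c\ne0$.

\begin{corollary}\label{products}
A sheaf $F$ on $X$ is $m$-regular with respect to $\cB$ if and only if
\[
H^q\big(F(-\one-c-t(\mathbf n+\one))\big)=0
\]
for all $t\in\ZZ$ and $0\le c\le\mathbf n$ such that $q=m+(t+1)(d+1)+|c|$
lies in $[1,d]$. None of these conditions is redundant. In particular:

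(a) $F$ is regular in the sense of Hoffman and Wang if and only if it is
$(-d)$-regular with respect to $\cB$.

(b) $F$ is regular in the sense of Maclagan and Smith if and only if
$F(\one)$ is $(-d-1)$-regular with respect to $\cB$.
\end{corollary}

\begin{proof}
Since $\omega^{-1}=\cO(\mathbf n+\one)$, the bundle
$\cO(\one+c+t(\mathbf n+\one))$ lies in $\cE_{(t+1)(d+1)+|c|}$. So the general
statement is Theorem \ref{main1}. For $m=-d$ and $m=-d-1$ only $t=0$ occurs,
and the conditions are among those of the two definitions above.

For the converse implications we use the resolution in Theorem
\ref{helixthm} (4). By the K\"unneth formula, for $e,u\in\NN^r$ we have
$H^i(\cO(e-\one-u))=0$ if $i>|u|$, and $H^{|u|}(\cO(e-u))=0$ if $u\ne0$. In (a),
the term $L_p$ of the resolution of $F$ is a sum of bundles $\cO(-u)$ with
$|u|=p$, so $H^{|c|+1+p}(L_p(-\one-c))=0$. In (b), $F$ has a resolution in
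which $L_0$ is trivial and $L_p$, $p\ge1$, is a sum of bundles $\cO(-\one-u)$
with $|u|=p-1$. So $H^{|c|+p}(L_p(e-c))=0$ for $c\neq0$ and $p\ge0$.
\end{proof}

\begin{remark}
Part (a) for $r=2$ is \cite{CM}; Theorem 5.5. The two levels in (a) and (b)
correspond to the linear and quasilinear resolutions of \cite{BCS} and
\cite{BES}; Theorem 2.9, and the finite list of conditions in (b) is the one
adopted as a definition in \cite{BM2}. Corollary \ref{products} adds all the
other levels and the irredundancy.
\end{remark}

The constant sequences of Example \ref{exotic} do not assign a regularity to
every sheaf. We end by showing that sequences which do so exist well beyond
helices.

\begin{definition}
A Mumford sequence is {\bf ample} if for every sheaf $F$ we have
$\Ext^{>0}(T_{-j},F)=H^{>0}(T_j\otimes F)=0$ for $j\gg0$.
\end{definition}

For an ample sequence every sheaf is $m$-regular for $m\gg0$. By Theorem
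\ref{main2}, the duals $T_{-j}^*$ of a Mumford sequence form a Mumford
sequence, with tilting bundles $P_{-k-1}^*$. Applying that theorem to both
sequences, we see that $T$ may be replaced by $P$ in the definition.

On a Fano variety, the sequences coming from geometric helices of vector
bundles are ample by Serre vanishing. On the other hand, such a helix can
exist only if $\omega^{-1}$ is nef. Indeed, by Theorem \ref{helixthm} all the
bundles $E_0\otimes\omega^{-t}$, $t\ge0$, are quotients of sums of copies of
one bundle, so their degrees on any given curve are bounded below.

We shall use two results on {\bf silting} objects, that is, generators $Q$
with $\Hom(Q,Q[i])=0$ for $i>0$. We identify objects having the same $\add$.

\begin{itemize}
\item[(S1)] (\cite{AI}; Theorem 2.31) Let $Q$ be silting and $T\in\add Q$.
Let $Q\to C$ be a map with $C\in\add T$ through which every map $Q\to T$
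factors, and let $Q'$ be its cone. Then $\mu_TQ=Q'\oplus T$ is silting.
\item[(S2)] (\cite{IY}; Theorems 3.1 and 3.7) Let $W$ be a summand of a
silting object and let $\langle W\rangle$ be the thick subcategory it
generates. The functor $\cD\to\cD/\langle W\rangle$ induces a bijection from
the silting objects $Q$ with $W\in\add Q$ to the silting objects of the
quotient, and it is full on each such $\add Q$.
\end{itemize}
Note that $\mu_0Q=Q[1]$. When $Q$ and $\mu_TQ$ are vector bundles, $\mu_T$ is
the mutation of Definition \ref{mutation}.

\begin{theorem}\label{bundles}
If $Y$ has an ample Mumford sequence and $V$ is a vector bundle on $Y$ of
rank $r+1\ge2$, then $X=\PP(V)$ has an ample Mumford sequence. In particular,
every tower of projective bundles over a projective space has one, for
instance every Hirzebruch surface $\FF_e$.
\end{theorem}

\begin{proof}
Let $\pi:X\to Y$ be the projection, with $\pi_*\cO(1)=V$. Twisting $V$, we may
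assume that $\cO(1)$ is ample. Let $P_k$ be the tilting bundles of the given
sequence on $Y$, and set
\[
\Psi_t(M)=\pi^*\big(M\otimes(\det V)^{-\lfloor t/(r+1)\rfloor}\big)(t).
\]
We choose a strictly increasing sequence $\{k_t\}_{t\in\ZZ}$ such that the
bundles $G_t=\Psi_t(P_{k_t})$ satisfy
\begin{gather}
\Ext^{>0}(G_t,G_{t'})=0\quad\text{for } t<t'\le t+r,\label{c1}\\
H^{>0}(G_t(-i))=\Ext^{>0}(G_{-t},\cO(-i))=0\quad\text{for } 0\le i<t.\label{c2}
\end{gather}
This can be done in the order $k_0,k_1,k_{-1},k_2,\dots$. After pushing
forward to $Y$, each step imposes finitely many conditions, and they hold for
$|k_t|$ large by ampleness. The images of $\Psi_t,\dots,\Psi_{t+r}$ form a
semiorthogonal decomposition of $\cD$ \cite{O}. Hence, by (\ref{c1}),
$Q_t=G_t\oplus\cdots\oplus G_{t+r}$ is a tilting bundle.

\vskip 2mm\noindent{\bf Claim:} $Q_{t+1}$ is obtained from $Q_t$ by finitely
many mutations of tilting bundles.

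\vskip 1mm\noindent{\bf Proof of the Claim:} Let
$W=G_{t+1}\oplus\cdots\oplus G_{t+r}$, and identify $\cD/\langle W\rangle$ with
the derived category of $Y$ by means of $\Psi_t$. The Koszul complex
\[
0\to\pi^*\det V\to\pi^*\textstyle\bigwedge^rV(1)\to\cdots\to\pi^*V(r)\to\cO(r+1)\to0
\]
shows that $\Psi_{t+r+1}(M)\cong\Psi_t(M)[r]$ in the quotient. So the images of
$Q_t$ and $Q_{t+1}$ are $P_{k_t}$ and $P_{k_{t+r+1}}[r]$. The second is reached
from the first by finitely many operations $\mu_T$, the last $r$ of them with
$T=0$.

Each operation lifts to one with $W\in\add T$. Indeed, by the fullness in
(S2), the quotient functor takes indecomposable summands to indecomposable
objects or to zero, and it preserves the factorization property in (S1). By
the bijection in (S2), the lifted chain of silting objects starting at $Q_t$
ends at $Q_{t+1}$.

Let $x\in X$. The triangle $Q\to C\to Q'$ shows that the vanishing of
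$\Ext^{<0}(-,\cO_x)$ passes from $Q$ to $\mu_TQ$, and that the vanishing of
$\Ext^{>0}(-,\cO_x)$ passes from $\mu_TQ$ back to $Q$. Both ends of the chain
are vector bundles. So every object $Q$ in it has $\Ext^i(Q,\cO_x)=0$ for all
$i\ne0$ and all $x$, and is therefore a vector bundle. This proves the Claim.

\vskip 2mm
Joining these chains, we obtain by Theorem \ref{main2} a Mumford sequence on
$X$ whose tilting bundles include all the $Q_t$. Any sheaf $F$ has a left
resolution by finite sums of bundles $\cO(-i)$, $i\ge0$. Applying (\ref{c2}) to
its first $n$ terms, we get $\Ext^{>0}(Q_{-t},F)=H^{>0}(Q_t\otimes F)=0$ for
$t\gg0$. By (M2) for the sequence and for its dual, the sequence is ample.
\end{proof}

\section{Final remark and open problem}

The results of section 3 hold for arbitrary coherent sheaves, whereas the
converse in section 4 is proved for vector bundles only. Also, Corollary
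\ref{criterion} is a cohomological characterization of the varieties in
question, and we do not have a list of them.

By Example \ref{exotic}, Mumford sequences exist exactly on the varieties with
a tilting bundle. By Theorem \ref{bundles}, ample ones exist on varieties such
as $\FF_e$, $e\ge3$, whose anticanonical bundle is not nef. This suggests the
following problem, which we have not been able to solve.

\begin{problem}
Does every smooth projective variety with a tilting bundle have an ample
Mumford sequence?
\end{problem}

\end{document}
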